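\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{introsemion}{Theorem \ref{thm:semion}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introfinite}{Corollary \ref{cor:finite}}
\newtheorem*{introrank}{Corollary \ref{cor:rank}}
\newtheorem*{introhodge}{Theorem \ref{thm:hodge}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\Csd}{\mathcal C_{\mathrm{sd}}}
\newcommand{\OC}{\mathcal O(\mathcal C)}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Mbar}{\overline{\mathcal M}}
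\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sem}{semion}

\title[Self-dual objects in modular categories]{Self-dual objects and finiteness for modular categories of dimension not divisible by 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C$ be a modular category, not necessarily integral or unitary, whose global dimension is not divisible by $4$. We prove that the self-dual simple objects of $\C$ generate a subcategory whose Frobenius-Perron dimension is bounded by an explicit function of their number $s$. After condensing a group of bounded odd order, $\C$ therefore becomes the product of an odd-dimensional integral modular category and a member of a finite list depending only on $s$. In particular, for each $s\geq 2$ there are only finitely many simple such categories, with no assumption on the rank. The proof combines Galois symmetry with a lower bound for categorical dimensions, which we derive from the Hodge theory of conformal blocks.
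\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification of modular tensor categories (MTCs) is usually organized by rank. This is justified by the theorem of Bruillard, Ng, Rowell, and Wang \cite{BNRW} that each rank admits finitely many MTCs. In this paper we study a smaller invariant, the number $s(\C)$ of isomorphism classes of self-dual simple objects of $\C$.

The MTCs with $s(\C)=1$ are exactly the \emph{odd-dimensional} ones, that is, those whose Frobenius-Perron dimension is an odd integer \cite{HR,NS1}. They have been studied in \cite{BR,CP,CGP,ABPP}, and their modular data are known up to rank $25$ \cite{DP}. Chakravarthy, Czenky, and Plavnik \cite{CCP} proved that an MTC with $\FPdim(\C)\equiv 2\pmod 4$ is the product of a semion category and an odd-dimensional MTC. In that case $s(\C)=2$, and the two self-dual objects account for the whole difference between $\C$ and an odd-dimensional category.

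\medbreak
We show that this pattern persists for any number of self-dual objects and without integrality. We say that the global dimension $\dim(\C)$ is \emph{not divisible by $4$} if $\dim(\C)/4$ is not an algebraic integer. Besides the categories above, this class contains the Fibonacci and Yang-Lee categories, $SU(2)_k$ for $k$ odd, $PSU(n)_k$ for $n+k$ an odd prime, and the center of the Haagerup category. Let $\Csd$ be the fusion subcategory generated by the self-dual simple objects of $\C$. Our main result is the following.

\begin{intromain}
Let $\C$ be an MTC with $\dim(\C)$ not divisible by $4$, and let $s=s(\C)$. Then
\[
\FPdim(\Csd)\leq \exp\big(s^{128s^7}\big),
\]
and the centralizer of $\Csd$ is integral of odd dimension. The M\"uger center of $\Csd$ is $\Rep(G)$ for a group $G$ of odd order, and the condensation of $\C$ by $\Rep(G)$ factorizes as
\[
(\Rep(G)')_G\cong \mathcal A\boxtimes\widetilde{\C},
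\]
where $\widetilde{\C}$ is an odd-dimensional MTC. The group $G$ and the MTC $\mathcal A$ belong to finite lists depending only on $s$.
\end{intromain}

Taking the product with an odd-dimensional MTC does not change $s(\C)$, so the factor $\widetilde{\C}$ cannot be bounded. When it is absent we obtain a strengthening of rank-finiteness in which only the self-dual objects are counted.

\begin{introfinite}
For each $s$, there are finitely many MTCs $\C$ with $\dim(\C)$ not divisible by $4$, $s(\C)=s$, and no non-trivial odd-dimensional fusion subcategory. In particular, for each $s\geq2$ there are finitely many simple MTCs with $\dim(\C)$ not divisible by $4$ and $s(\C)=s$.
\end{introfinite}

The proof of rank-finiteness in \cite{BNRW} uses the $S$-unit equation and gives no explicit bound on the dimension. For the categories just considered we obtain a bound that is singly exponential in the rank.

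\begin{introrank}
Let $\C$ be an MTC of rank $r$ with $\dim(\C)$ not divisible by $4$ and no non-trivial odd-dimensional fusion subcategory. Then $\FPdim(\C)\leq r^{128r^7}$.
\end{introrank}

The proof has two main steps. The first extends the factorization theorem of \cite{CCP} to non-integral categories. Here the \emph{exponent} of an MTC is the order of its twist.

\begin{introsemion}
Let $\C$ be an MTC with $\dim(\C)$ not divisible by $4$. Then either $\C$ has odd exponent, or $\C\cong\sem\boxtimes\,\C_1$ for an MTC $\C_1$ of odd exponent.
\end{introsemion}

In odd exponent, the sum of all self-dual simple objects is the tensor square of a single simple object $W$. The categorical dimension $d_W$ is an algebraic unit of degree at most $s$. To bound it from above, it is therefore enough to keep its Galois conjugates away from zero. These conjugates are dimensions in categories that are usually not unitary, where the inequality $d_W\geq 1$ fails. The second step provides a substitute, valid in every MTC.

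\begin{introhodge}
Let $W$ be a self-dual simple object in an MTC, and let $m=\dim\End(W\otimes W)$. Let $n\geq4$ be an integer such that $\theta_X^n=1$ for all simple summands $X$ of $W\otimes W$. Then $|d_X|\leq n^{4m^3}d_W^2$ for all such $X$. In particular, $d_W^2\geq n^{-4m^3}$.
\end{introhodge}

This rests on the Hodge structures on conformal blocks constructed by Godfard \cite{G1,G2}. The idea of bounding monodromy through the distance-decreasing property of period maps is taken from Deligne \cite{D}. Monodromy does not distinguish summands of $W\otimes W$ that have the same twist, so we also have to construct a polarization for which these summands are orthogonal.

\medbreak
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:odd} contains the reduction to odd exponent and introduces the object $W$. The bound on categorical dimensions is proved in Section~\ref{sec:hodge}, and the main theorem in Section~\ref{sec:fact}.

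\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb C$. Our general references are \cite{BK,DGNO,EGNO}.

\subsection{Modular tensor categories}

Let $\C$ be an MTC. We write $\OC$ for the set of isomorphism classes of simple objects, $K(\C)$ for the Grothendieck ring, and $N_f$ for the matrix of multiplication by $f\in K(\C)\otimes\mathbb C$. The categorical dimension $d_X$ of a simple object is a non-zero real algebraic integer, and $\dim(\C)=\sum_X d_X^2$. The twists $\theta_X$ are roots of unity, and the exponent $N$ is the least common multiple of their orders. By the Cauchy theorem \cite{BNRW}, $N$ and $\dim(\C)$ are divisible by the same prime ideals.

The normalized $S$-matrix has entries $S_{X,Y}=\tr(c_{Y,X^*}c_{X^*,Y})/\sqrt{\dim(\C)}$. It is symmetric and unitary, and $S_{X^*,Y}=\overline{S_{X,Y}}$. The maps $\chi_Y(X)=S_{X,Y}/S_{\one,Y}$, for $Y\in\OC$, are the distinct characters of $K(\C)$.

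We denote the centralizer of a fusion subcategory $\mathcal D$ by $\mathcal D'$. We have $\mathcal D''=\mathcal D$ and $\dim(\mathcal D)\dim(\mathcal D')=\dim(\C)$, and likewise for $\FPdim$. If $\mathcal D$ is modular then $\C\cong\mathcal D\boxtimes\mathcal D'$. If $\Rep(G)\subseteq\C$ is Tannakian, the \emph{condensation} of $\C$ by $\Rep(G)$ is the de-equivariantization $(\Rep(G)')_G$. It is non-degenerate, and both of its dimensions are those of $\C$ divided by $|G|^2$. See \cite{M,DGNO} for these facts.

We write $\sem$ for any pointed MTC of rank $2$. A fusion category is \emph{simple} if it has no proper non-trivial fusion subcategory.

\subsection{Galois symmetry}\label{sec:galois}

The following facts can be found in \cite{DLN}, see in particular Theorem II there. There is a root of unity $\gamma$ such that, with $t=\operatorname{diag}(\gamma\theta_X)$,
\[
\rho\begin{pmatrix}0&-1\\1&0\end{pmatrix}=S,\qquad \rho\begin{pmatrix}1&1\\0&1\end{pmatrix}=t
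\]
defines a representation of $\SL_2(\ZZ)$. In particular $StS=t^{-1}St^{-1}$. If $\ell$ is the order of $t$, then $\rho$ factors through $\SL_2(\ZZ/\ell)$, and $N\mid \ell\mid 12N$.

The group $\Gal(\overline\QQ/\QQ)$ acts on $\OC$ through an abelian quotient, by $\tau\circ\chi_Y=\chi_{\hat\tau(Y)}$. Complex conjugation acts by duality, so the set of self-dual simple objects is Galois stable. There are signs $\epsilon_\tau(X)$ such that
\begin{equation}\label{eq:galois}
\tau(S_{X,Y})=\epsilon_\tau(X)S_{\hat\tau(X),Y}=\epsilon_\tau(Y)S_{X,\hat\tau(Y)},\qquad \tau^2(t_X)=t_{\hat\tau(X)}.
\end{equation}
The image under $\rho$ of a diagonal element of $\SL_2(\ZZ/\ell)$ is a signed permutation matrix whose permutation is of the form $\hat\tau$.

\subsection{Frobenius-Schur indicators}

Let $X,Y\in\OC$ and $p\geq1$. Ng and Schauenburg \cite{NS2} define a rotation operator on $\Hom(Y,X^{\otimes p})$ whose $p$-th power is the scalar $\theta_Y^{-1}$. Up to the convention exchanging $Y$ and $Y^*$, which plays no role below, its trace is
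\begin{equation}\label{eq:indicator}
\nu_p^Y(X)=\sum_{A,B\in\OC}S_{Y,A}S_{\one,B}N_{A,B}^X\frac{\theta_A^p}{\theta_B^p}=\big(St^pN_Xt^{-p}S^{-1}\big)_{Y,\one}.
\end{equation}
This is the formula of \cite[Section 5]{NS2} applied to $\mathcal Z(\C)\cong\C\boxtimes\C^{\mathrm{rev}}$. For $p=2$ and $Y=\one$ it is Bantay's formula \cite{B1} for the usual indicator $\nu_2(X)$, which is $\pm1$ if $X$ is self-dual and $0$ otherwise.

\subsection{Hodge structures on conformal blocks}

A \emph{complex variation of Hodge structure} (CVHS) is a flat bundle $(V,\nabla)$ with a smooth decomposition $V=\bigoplus_pV^p$ such that
\[
\nabla V^p\subseteq \Omega^{1,0}(V^{p-1})\oplus\Omega^1(V^p)\oplus\Omega^{0,1}(V^{p+1}).
\]
We allow real degrees $p$. A \emph{polarization} is a flat Hermitian form for which the $V^p$ are mutually orthogonal and definite, with opposite signs in degrees $p$ and $p+1$. Making all the signs positive gives the \emph{Hodge metric}. We then have $\nabla=\nabla^u+\Phi+\Phi^*$, where $\nabla^u$ is unitary and the Higgs field $\Phi$ is holomorphic and nilpotent.

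For $k\geq 3$ and $X_1,\dots,X_k\in\OC$, the space $\Hom(\one,X_1\otimes\cdots\otimes X_k)$ is the fiber of a local system $V(X_1,\dots,X_k)$ of \emph{conformal blocks}, whose monodromy is given by the braiding and the twists \cite{BK}. It is defined on the proper smooth stack $\Mbar_{0,k}(N)$, obtained from the moduli space of stable $k$-pointed rational curves by adjoining $N$-th roots of the boundary divisors and of the cotangent lines at the marked points \cite{G1}. Its pullback to a boundary divisor decomposes as
\begin{equation}\label{eq:gluing}
\bigoplus_{Z\in\OC}V(X_1,\dots,X_j,Z^*)\boxtimes V(Z,X_{j+1},\dots,X_k).
\end{equation}
We call the summand indexed by $Z$ the \emph{channel} $Z$. The local monodromy around the divisor acts on it by $\theta_Z$.

\begin{theorem}[Godfard \cite{G1,G2}]\label{thm:godfard}
The local systems $V(X_1,\dots,X_k)$ carry polarizable CVHS such that all the decompositions \eqref{eq:gluing} respect the Hodge decompositions, up to a shift of degrees in each channel $Z$ that depends only on $Z$.
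\end{theorem}

We do not assume that the polarizations are compatible with \eqref{eq:gluing}.

\section{Reduction to odd exponent}\label{sec:odd}

\subsection{Splitting off a semion}

The argument of \cite{CCP} begins with the existence of a non-trivial invertible object, which is known there by integrality. Here we construct an invertible object of order $2$ from the twists.

Write $t=t_2t_{\mathrm{odd}}$, where $t_2$ has $2$-power order and $t_{\mathrm{odd}}$ has odd order. Let us call $X,Y\in\OC$ \emph{equivalent} if $(t_2)_Y=(t_2)_X^{a^2}$ for some odd integer $a$.

\begin{lemma}\label{lem:idempotent}
Let $B\subseteq\OC$ be an equivalence class, and let $f\in K(\C)\otimes\mathbb C$ be the idempotent with $\chi_Y(f)=1$ for $Y\in B$ and $\chi_Y(f)=0$ otherwise. Then $f\in K(\C)\otimes\ZZ[1/2]$.
\end{lemma}

\begin{proof}
We adapt the rotation argument used for the Cauchy theorem in \cite{KSZ}. By \eqref{eq:galois} the set $B$ is Galois stable, so $f$ has rational coefficients. Let $h$ be the least positive integer such that $F=hf$ lies in $K(\C)$, and write $F=\sum_Xa_XX$. Suppose that an odd prime $p$ divides $h$, and fix a prime ideal $\mathfrak p$ above $p$ in the ring of algebraic integers.

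All $p$-th roots of $\theta_Y^{-1}$ are congruent modulo $\mathfrak p$. If $\omega_Y$ is one of them, we get
\[
\nu_p^Y(X)\equiv\omega_Y\dim\Hom(Y,X^{\otimes p})\pmod{\mathfrak p}.
\]
In $K(\C)/p$ we have $\sum_Xa_XX^p=F^p=h^{p-1}F=0$. By \eqref{eq:indicator}, the column indexed by $\one$ of $(St^p)N_F(St^p)^{-1}$ is therefore zero modulo $\mathfrak p$.

Write $\SL_2(\ZZ/\ell)=\SL_2(\ZZ/\ell_2)\times\SL_2(\ZZ/\ell_{\mathrm{odd}})$. By the Verlinde formula, $N_F$ is a polynomial in $St_2S^{-1}$, which is the image of a lower unipotent element of the first factor. So $N_F$ commutes with the image of the second factor and with the images of all lower unipotent elements. The component of $St^p$ in the first factor is the image of
\[
\begin{pmatrix}0&-1\\1&p\end{pmatrix}=b\begin{pmatrix}1&0\\p^{-1}&1\end{pmatrix},\qquad b=\begin{pmatrix}p^{-1}&-1\\0&p\end{pmatrix}\in\SL_2(\ZZ/\ell_2).
\]
Hence $(St^p)N_F(St^p)^{-1}=\rho(b)N_F\rho(b)^{-1}$. By Section~\ref{sec:galois}, $\rho(b)$ is a monomial matrix whose non-zero entries are roots of unity and whose permutation comes from the Galois action. It follows that $FZ\in pK(\C)$ for some object $Z=\hat\tau(\one)$.

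The eigenvalues of $N_Z$ are $S_{Z,Y}/S_{\one,Y}=\pm S_{\one,\hat\tau(Y)}/S_{\one,Y}$, and their product is $\pm1$. Thus $Z$ is a unit of $K(\C)$, and $F\in pK(\C)$. This contradicts the minimality of $h$.
\end{proof}

\begin{theorem}\label{thm:semion}
Let $\C$ be an MTC with $\dim(\C)$ not divisible by $4$. Then either $\C$ has odd exponent, or $\C\cong\sem\boxtimes\,\C_1$ for an MTC $\C_1$ of odd exponent.
\end{theorem}

\begin{proof}
Suppose first that $\OC$ is a single equivalence class, and let $2^j$ be the order of $t_2$. Odd squares are congruent to $1$ modulo $8$, so the $2$-part of $N$ divides $\max(1,2^{j-3})$. Since $\ell\mid 12N$, this forces $j\leq2$, and $N$ is odd.

Otherwise, Lemma~\ref{lem:idempotent} gives an idempotent $f\neq0,1$ with coefficients in $\ZZ[1/2]$. The coefficient of $X$ is $\sum_{Y\in B}S_{\one,Y}\overline{S_{X,Y}}$, which becomes an algebraic integer after multiplication by $\dim(\C)$. As $\dim(\C)$ is not divisible by $4$, we get $2f\in K(\C)$. The element $2f-\one$ is fixed by duality and has square $\one$, so the squares of its coefficients add up to $1$. Hence $2f-\one=\pm g$ for an invertible object $g$ of order $2$.

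As in \cite{CCP}, we consider the three possibilities for the subcategory $\mathcal D$ generated by $g$. If $\mathcal D$ were Tannakian, then $\dim(\C)/4$ would be the dimension of the condensation, and so an algebraic integer. If $\mathcal D$ were $\mathrm{sVec}$, then tensoring by $g$ would fix no simple object of $\mathcal D'$ \cite[Proposition 2.6]{ENO2}. In that case $\dim(\mathcal D')=\dim(\C)/2$ would be twice an algebraic integer. Both cases are excluded, so $\mathcal D\cong\sem$ and $\C\cong\sem\boxtimes\,\C_1$.

Finally, $\dim(\C_1)$ is not divisible by $2$, so $\C_1$ has no semion factor. The argument above, applied to $\C_1$, shows that its exponent is odd.
\end{proof}

\subsection{Self-dual objects in odd exponent}

For odd exponent, a relation between the second indicator and the Galois action goes back to Coste and Gannon \cite{CG} and Bantay \cite{B2}. We prove it in the form that we need.

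\begin{lemma}\label{lem:W}
Let $\C$ be an MTC of odd exponent $N$. Choose $\pi\in\Gal(\overline\QQ/\QQ)$ with $\pi(\zeta^2)=\zeta$ for all $N$-th roots of unity $\zeta$, and let $W=\hat\pi(\one)$. Then $W$ is self-dual, and $W\otimes W$ is the direct sum of all self-dual simple objects, each with multiplicity one.
\end{lemma}

\begin{proof}
The object $W$ is self-dual because $\one$ is. Apply $\pi$ to \eqref{eq:indicator} with $p=2$ and $Y=\one$, and then use the Verlinde formula. This gives
\[
\nu_2(X)=\sum_{A,B}S_{W,A}S_{W,B}N_{A,B}^X\frac{t_A}{t_B}
=\sum_{U}(StS)_{W,U}\,(St^{-1}S)_{W,U}\,\frac{\overline{S_{X,U}}}{S_{\one,U}}.
\]
Replacing $B$ by $B^*$ in $\sum_BS_{W,B}t_B^{-1}S_{B,U}$ shows that $(St^{-1}S)_{W,U}$ is the complex conjugate of $(StS)_{W,U}=t_W^{-1}S_{W,U}t_U^{-1}$. The product of the two is thus $S_{W,U}^2$, and the Verlinde formula yields $\nu_2(X)=N_{W,W}^X$.
\end{proof}

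\begin{lemma}\label{lem:arith}
In the setting of Lemma~\ref{lem:W}, let $s=s(\C)$, and let $\mathbb K$ be the field generated by all the $d_X$.
\begin{enumerate}
\item The field $\mathbb K$ is a totally real abelian field of degree at most $s$, and it contains the eigenvalues of $N_W$.
\item The norm of $d_W^2$ from $\mathbb K$ to $\QQ$ is $1$.
\item The twist of each self-dual simple object has order at most $3s^6$.
\item There is a self-dual simple object $O$ with $\chi_O=\FPdim$, and
\[
\FPdim(W)=|d_W\,\pi(d_O)/d_O|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An automorphism $\tau$ fixes $\mathbb K$ if and only if $\hat\tau(\one)=\one$. So $\mathbb K$ is a real abelian field whose degree is the size of the Galois orbit of $\one$, and this orbit consists of self-dual objects. If $\hat\tau$ fixes $\one$ then it also fixes $W$. By \eqref{eq:galois}, $\tau$ then multiplies all the numbers $S_{W,Y}/S_{\one,Y}$ by the same sign. Taking $Y=\one$ shows that the sign is $+1$.

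(2) By \eqref{eq:galois} we have $d_W^2=\dim(\C)/\pi(\dim(\C))$.

(3) If $X$ is self-dual, then $\tau^2(\theta_X)=\theta_{\hat\tau(X)}/\theta_{\hat\tau(\one)}$ takes at most $s^2$ values as $\tau$ varies. If $\theta_X$ has odd order $\prod p^a$, the number of values is $\prod p^{a-1}(p-1)/2$. Each factor with $p^a\neq3$ is at least $p^{a/3}$, and the bound follows.

(4) The character $\FPdim$ equals $\chi_O$ for some $O$, which is self-dual because $\FPdim$ is real. By \eqref{eq:galois}, $\FPdim(W)=|\pi(S_{\one,O})/S_{\one,O}|$. Now use $S_{\one,O}=d_OS_{\one,\one}$ and $|d_W|=|\pi(S_{\one,\one})/S_{\one,\one}|$.
\end{proof}

\section{A bound for categorical dimensions}\label{sec:hodge}

In this section $\C$ is any non-trivial MTC and $W$ is a self-dual simple object. Let $L=V(W,W,W,W)$, a local system of rank $m=\dim\End(W\otimes W)$. We identify its fiber with $\Hom(W,W^{\otimes3})$.

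The coarse space of $\Mbar_{0,4}(N)$ is $\mathbb P^1$, with boundary points $0,1,\infty$. The channels of $L$ at $0$ come from decomposing the first two factors of $W^{\otimes3}$, and those at $1$ come from the last two. Parallel transport along the real segment $[0,1]$ is the associativity constraint.

\subsection{Orthogonality of channels}

Let $R$ be the direct sum of all simple objects, and let $\lambda=\FPdim(R)>1$. For $Z\in\OC$, let $I_k(Z)$ be the largest subobject of $Z\otimes R^{\otimes k}$ fixed by all pure braids in which only the strand $Z$ moves.

\begin{lemma}\label{lem:fixed}
If $Z\neq\one$, then $\FPdim I_k(Z)\leq(\lambda-\lambda^{-1})^k\FPdim(Z)$.
\end{lemma}

\begin{proof}
Write $I_k=I_k(Z)$, and let $\phi=c_{Z,R}c_{R,Z}-\id_{R\otimes Z}$. Braid one copy of $R$ to the left of $Z$. This identifies $I_{k+1}$ with a subobject of $R\otimes I_k$ that is killed by $\phi\otimes\id$. If $H$ is the image of $R\otimes I_k$ under $\phi\otimes\id$, we get
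\[
\FPdim(I_{k+1})\leq\lambda\FPdim(I_k)-\FPdim(H).
\]
Since $\C$ is modular, $\phi\neq0$. The adjoint morphism $Z\to R^*\otimes R\otimes Z$ is then injective, because $Z$ is simple. Tensoring it with $R^{\otimes k}$ and restricting to $I_k$ gives an injection $I_k\to R^*\otimes H$. So $\FPdim(H)\geq\lambda^{-1}\FPdim(I_k)$, and the lemma follows by induction.
\end{proof}

\begin{proposition}\label{prop:orth}
The CVHS $L$ has a polarization for which the channels at $0$ are mutually orthogonal, and so are the channels at $1$.
\end{proposition}

\begin{proof}
Hermitian forms are taken to be antilinear in the first variable. For $X\in\OC$, let $A_X$ be the operator on $\Hom(W,W^{\otimes3})$ that encircles the first two strands by a loop labelled $X$. We orient the loop so that $A_X$ acts on the channel $Z$ at $0$ by $\chi_Z(X)$. The characters $\chi_Z$ are distinct, and $\chi_Z(X^*)=\overline{\chi_Z(X)}$. So the channels at $0$ are orthogonal for a form $\psi$ as soon as
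\begin{equation}\label{eq:adjoint}
\psi(v',A_Xv)=\psi(A_{X^*}v',v)\qquad\text{for all } X,\ v,\ v'.
\end{equation}
The same holds at $1$, with loops around the last two strands. We will obtain $\psi$ by restriction from a much larger conformal block.

\emph{Step 1: embeddings of $L$.} Let $X_1,\dots,X_r$ be the simple objects. Put $E=\bigotimes_{i=1}^r(X_i^*\otimes X_i)$, and let $\eta:\one\to E$ be the product of the coevaluations. For a sequence $\mathbf Y=(Y_1,\dots,Y_k)$ of simple objects with tensor product $Y$, put
\[
U_{\mathbf Y}=\Hom(\one,W\otimes Y),\qquad V_{\mathbf Y}=\Hom(\one,E\otimes W^{\otimes3}\otimes Y).
\]
We regard $V_{\mathbf Y}$ as a conformal block with $2r+3+k$ marked points, and we fix a polarization $\Psi$ on it. For $u\in U_{\mathbf Y}$ define
\[
j_u:\Hom(W,W^{\otimes3})\to V_{\mathbf Y},\qquad j_u(v)=\eta\otimes\big((v\otimes\id_Y)\circ u\big).
\]

Consider the boundary stratum on which each pair $(X_i^*,X_i)$, and also the triple $(W,W,W)$, lies on its own component. The map $v\otimes u\mapsto j_u(v)$ is the inclusion of the summand in which the pairs have channel $\one$ and the triple has channel $W$. Fix a maximal degeneration of the remaining component. By Theorem~\ref{thm:godfard}, this gives $U_{\mathbf Y}$ a Hodge grading. If $u\neq0$ is homogeneous, then $j_u$ identifies $L$, up to a shift of degrees, with a subvariation of the pullback of $V_{\mathbf Y}$ to $\Mbar_{0,4}(N)$. In that case $\psi=j_u^*\Psi$ is a polarization of $L$.

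Each degree occurring in $U_{\mathbf Y}$ is a sum of $O(k)$ numbers from a fixed finite set, namely the degrees of the three-point blocks and the shifts. The number of distinct degrees is therefore at most $q(k)$, for a polynomial $q$ depending only on $\C$.

\emph{Step 2: linear conditions on $u$.} Let $P_i$ be the projection of $V_{\mathbf Y}$ onto the channel $\one$ of the $i$-th pair. Let $\Pi_i$ be the group of pure braids in which this pair moves as a single strand and the other strands stay fixed. This group commutes with $P_i$, acts trivially on $P_iV_{\mathbf Y}$, and preserves $\Psi$. Hence
\[
J_i=\sum_{g\in\Pi_i}(g-1)V_{\mathbf Y}
\]
is contained in $(1-P_i)V_{\mathbf Y}$ and is $\Psi$-orthogonal to $P_iV_{\mathbf Y}$.

Let $\beta_i$ be the pure braid that moves $X_i$ once around the first two copies of $W$, passing in front of the strands in between. Composing with $P_i$ closes this strand into a loop. For the appropriate direction of $\beta_i$ we thus have
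\[
P_i\beta_ij_u(v)=d_{X_i}^{-1}j_u(A_{X_i}v),\qquad P_i\beta_i^{-1}j_u(v)=d_{X_i}^{-1}j_u(A_{X_i^*}v).
\]
Suppose that
\begin{equation}\label{eq:conditions}
(1-P_i)\beta_i^{\pm1}j_u(v)\in J_i\qquad\text{for all } i \text{ and } v.
\end{equation}
The image of $j_u$ lies in $P_iV_{\mathbf Y}$ and $d_{X_i}$ is real, so
\[
\psi(v',A_{X_i}v)=d_{X_i}\Psi(j_uv',\beta_ij_uv)=d_{X_i}\Psi(\beta_i^{-1}j_uv',j_uv)=\psi(A_{X_i^*}v',v).
\]
This is \eqref{eq:adjoint}. Let $c_i(\mathbf Y)$ be the codimension of $J_i$ in $(1-P_i)V_{\mathbf Y}$. Then \eqref{eq:conditions} and its analogue for the last two copies of $W$ impose at most $4m\sum_ic_i(\mathbf Y)$ linear conditions on $u$. They have a non-zero homogeneous solution provided that
\begin{equation}\label{eq:count}
\dim U_{\mathbf Y}>4m\,q(k)\sum_{i=1}^r c_i(\mathbf Y).
\end{equation}

\emph{Step 3: counting.} We sum both sides of \eqref{eq:count} over all $\mathbf Y\in\OC^k$. On the left we get $\dim\Hom(\one,W\otimes R^{\otimes k})$. This is the length of $W\otimes R^{\otimes(k-1)}$, which is at least $\lambda^{k-2}$.

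Since $\Psi$ is non-degenerate and invariant, the orthogonal complement of $J_i$ is the space of $\Pi_i$-invariants. So $c_i(\mathbf Y)$ is the dimension of the space of $\Pi_i$-invariants in $(1-P_i)V_{\mathbf Y}$. Braid the $i$-th pair until it is next to $Y$, and let $E_i$ be the product of the other pairs. We see that
\[
\sum_{\mathbf Y}c_i(\mathbf Y)\leq\sum_{Z\neq\one}N_{X_i^*,X_i}^Z\dim\Hom\big(\one,E_i\otimes W^{\otimes3}\otimes I_k(Z)\big).
\]
By Lemma~\ref{lem:fixed}, this is at most $C(\lambda-\lambda^{-1})^k$, with $C$ independent of $k$. As $q$ is a polynomial, \eqref{eq:count} holds for some $\mathbf Y$ once $k$ is large.
\end{proof}

\subsection{The estimate}

The next lemma is the standard distance-decreasing property, with explicit constants.

\begin{lemma}\label{lem:schwarz}
Let $V$ be a polarized CVHS of rank $e$ on the unit disk. Parallel transport along a path of hyperbolic length $a$ has norm at most $\exp(\sqrt2\,e^{3/2}a)$ for the Hodge metric.
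\end{lemma}

\begin{proof}
Write $\Phi=\varphi\,dz$, and let $|\cdot|$ be the Hilbert-Schmidt norm. Where $\varphi\neq0$, flatness of $\nabla$ gives the inequality
\[
\partial_z\partial_{\bar z}\log|\varphi|^2\geq|[\varphi^*,\varphi]|^2/|\varphi|^2,
\]
see \cite[Section 2]{S}. At a given point, choose an orthonormal basis in which $\varphi$ is strictly upper triangular, and let $Q=\operatorname{diag}(1,\dots,e)$. Then
\[
|\varphi|^2\leq\sum_{i<j}(j-i)|\varphi_{ij}|^2=\tr(Q[\varphi^*,\varphi])\leq e^{3/2}\,|[\varphi^*,\varphi]|.
\]
Thus $\partial_z\partial_{\bar z}\log|\varphi|^2\geq |\varphi|^2/e^{3}$, and the Ahlfors-Schwarz lemma gives $|\varphi|^2\leq2e^3/(1-|z|^2)^2$. A non-zero flat section $v$ satisfies $\big|d\log\|v\|\big|\leq2|\varphi||dz|$. Since the hyperbolic length element is $2|dz|/(1-|z|^2)$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:hodge}
Let $W$ be a self-dual simple object in an MTC, and let $m=\dim\End(W\otimes W)$. Let $n\geq4$ be an integer such that $\theta_X^n=1$ for all simple summands $X$ of $W\otimes W$. Then $|d_X|\leq n^{4m^3}d_W^2$ for all such $X$. In particular, $d_W^2\geq n^{-4m^3}$.
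\end{theorem}

\begin{proof}
Let $P_X$ be the projection of $\Hom(W,W^{\otimes3})$ onto the channel $X$ at $0$, and let $P'$ be the projection onto the channel $\one$ at $1$. The operator $P'$ has rank one, and taking a partial trace gives $P'P_XP'=N_{W,W}^Xd_Xd_W^{-2}P'$. Hence
\begin{equation}\label{eq:trace}
\tr(P_XP')=N_{W,W}^X\,d_X/d_W^2.
\end{equation}

Give $L$ the polarization of Proposition~\ref{prop:orth}. By Theorem~\ref{thm:godfard}, the channels at $0$ and at $1$ are graded subspaces of the respective fibers. They are therefore orthogonal for the Hodge metric as well. It follows that $|P_X|\leq\sqrt m$ at $0$, and that $|P'|=1$ at $1$.

The twists at the marked points act on $L$ by scalars. So $\End(L)$ is a polarized CVHS of rank $m^2$ on $\mathbb P^1\setminus\{0,1,\infty\}$, and its local monodromies have order dividing $n$. Pull it back along the quotient map from the unit disk to $\mathbb P^1$ given by the triangle group of type $(n,n,n)$. The pullback has trivial monodromy. Near a ramification point its Hodge filtration is single-valued and converges to the polarized Hodge structure at the corresponding boundary point of $\Mbar_{0,4}(N)$. Hence the pullback extends to a polarized CVHS on the whole disk.

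The segment $[0,1]$ lifts to a side of a hyperbolic triangle with all angles equal to $\pi/n$. The length $a$ of this side satisfies
\[
\cosh a=\frac{\cos(\pi/n)}{1-\cos(\pi/n)}\leq\frac{n^2}{2},
\]
so $a\leq2\log n$. By Lemma~\ref{lem:schwarz}, the transport of $P'$ to the point $0$ has norm at most $n^{3m^3}$. The Cauchy-Schwarz inequality now gives $|\tr(P_XP')|\leq\sqrt m\,n^{3m^3}\leq n^{4m^3}$, and we conclude by \eqref{eq:trace}.
\end{proof}

\section{Factorization and finiteness}\label{sec:fact}

\subsection{MTCs of odd exponent}

We now apply Theorem~\ref{thm:hodge} to the object of Lemma~\ref{lem:W}, in all Galois conjugates of $\C$.

\begin{proposition}\label{prop:bound}
Let $\C$ be an MTC of odd exponent and rank $r$, with $s=s(\C)\geq2$. Put $M=s^{64s^6}$. Then $\FPdim(W)\leq M$, and
\[
\FPdim(\Csd)\leq\min\big(M^{2r},\,\exp(M^{2s})\big).
\]
\end{proposition}

\begin{proof}
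By Lemma~\ref{lem:W}, $\dim\End(W\otimes W)=s$. Let $n$ be four times the least common multiple of the orders of the twists of the self-dual simple objects. By Lemma~\ref{lem:arith}(3), $n\leq4(3s^6)^{s-1}\leq s^{8s}$. Hence $n^{4s^3}\leq\kappa$, where $\kappa=s^{32s^4}$.

Twisting the scalars of $\C$ by a field automorphism $\tau$ of $\mathbb C$ gives an MTC with the same fusion rules, with dimensions $\tau(d_X)$ and twists $\tau(\theta_X)$. Theorem~\ref{thm:hodge} applied to these categories gives
\begin{equation}\label{eq:allconj}
|\tau(d_X)|\leq\kappa\,\tau(d_W)^2\qquad\text{for all $\tau$ and all self-dual simple $X$.}
\end{equation}
Taking $X=\one$, we see that every conjugate of $d_W^2$ is at least $\kappa^{-1}$. By Lemma~\ref{lem:arith}(1) and (2), every conjugate of $d_W^2$ is then at most $\kappa^{s-1}$. Taking $X=O$ in \eqref{eq:allconj}, we find that all conjugates of $d_O$ have absolute value at most $\kappa^s$. The norm of $d_O$ is a non-zero integer, so $|d_O|\geq\kappa^{-s(s-1)}$. Lemma~\ref{lem:arith}(4) now gives
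\[
\FPdim(W)\leq\kappa^{(s-1)/2}\,\kappa^{s}\,\kappa^{s(s-1)}\leq\kappa^{2s^2}=M.
\]

Let $\delta\leq r$ be the number of distinct eigenvalues of the symmetric matrix $N_W$. They are algebraic integers in $\mathbb K$, and all their conjugates lie in $[-M,M]$. Any two of them differ by at least $1$ in some real embedding of $\mathbb K$. Comparing the volumes of disjoint unit cubes centered at their images in $\mathbb R^{[\mathbb K:\QQ]}$, we get $\delta\leq(2M+1)^s$.

The minimal polynomial of $W$ in $K(\C)$ has degree $\delta$, and $W$ generates $\Csd$ by Lemma~\ref{lem:W}. So every simple object of $\Csd$ occurs in $W^{\otimes j}$ for some $j<\delta$. Therefore
\[
\FPdim(\Csd)\leq\Big(\sum_{j<\delta}M^j\Big)^2\leq M^{2\delta}.
\]
It remains to note that $2\delta\log M\leq(2M+1)^sM\leq M^{2s}$.
\end{proof}

\begin{lemma}\label{lem:centralizer}
Let $\C$ be an MTC of odd exponent. Then $(\Csd)'$ is integral of odd dimension.
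\end{lemma}

\begin{proof}
Let $X$ be a simple object of $(\Csd)'$. Then $\chi_Y(X)=d_X$ for every self-dual simple object $Y$. Taking $Y=O$ gives $d_X=\FPdim(X)$. Taking $Y=\hat\tau(\one)$ gives $\tau(d_X)=d_X$ for all $\tau$, so $d_X\in\ZZ$. The integer $\FPdim((\Csd)')=\dim((\Csd)')$ divides $\dim(\C)$, and so it is odd by the Cauchy theorem.
\end{proof}

\subsection{MTCs of dimension not divisible by 4}

\begin{theorem}\label{thm:main}
Let $\C$ be an MTC with $\dim(\C)$ not divisible by $4$, and let $s=s(\C)$. Then
\[
\FPdim(\Csd)\leq \exp\big(s^{128s^7}\big),
\]
and the centralizer of $\Csd$ is integral of odd dimension. The M\"uger center of $\Csd$ is $\Rep(G)$ for a group $G$ of odd order, and the condensation of $\C$ by $\Rep(G)$ factorizes as
\[
(\Rep(G)')_G\cong \mathcal A\boxtimes\widetilde{\C},
\]
where $\widetilde{\C}$ is an odd-dimensional MTC. The group $G$ and the MTC $\mathcal A$ belong to finite lists depending only on $s$.
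\end{theorem}

\begin{proof}
Suppose that $\C$ has odd exponent. The bound is trivial if $s=1$, and otherwise it follows from Proposition~\ref{prop:bound}. The claim about the centralizer is Lemma~\ref{lem:centralizer}. If the exponent is even, then $\C\cong\sem\boxtimes\,\C_1$ with $\C_1$ of odd exponent, by Theorem~\ref{thm:semion}. In this case $s(\C_1)=s/2$ and $\Csd=\sem\boxtimes\,(\C_1)_{\mathrm{sd}}$, and $(\Csd)'$ is the centralizer of $(\C_1)_{\mathrm{sd}}$ in $\C_1$. So both claims follow from those for $\C_1$.

The symmetric category $\Csd\cap(\Csd)'$ has odd dimension. It is therefore Tannakian \cite[Corollary 2.50]{DGNO}, say $\Rep(G)$ with $|G|$ odd. It is the M\"uger center of both $\Csd$ and $(\Csd)'$. Hence
\[
\mathcal A=(\Csd)_G\qquad\text{and}\qquad\widetilde{\C}=((\Csd)')_G
\]
are modular subcategories of $(\Rep(G)')_G$ that centralize each other, and $\widetilde{\C}$ is odd-dimensional. The product of their Frobenius-Perron dimensions is $\FPdim(\C)/|G|^2$, which gives the factorization.

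Finally, $|G|\FPdim(\mathcal A)=\FPdim(\Csd)$ is bounded in terms of $s$. Only finitely many fusion rings have bounded Frobenius-Perron dimension. By Ocneanu rigidity \cite{ENO1}, each of them has finitely many modular categorifications.
\end{proof}

\begin{corollary}\label{cor:finite}
For each $s$, there are finitely many MTCs $\C$ with $\dim(\C)$ not divisible by $4$, $s(\C)=s$, and no non-trivial odd-dimensional fusion subcategory. In particular, for each $s\geq2$ there are finitely many simple MTCs with $\dim(\C)$ not divisible by $4$ and $s(\C)=s$.
\end{corollary}

\begin{proof}
In the first case $(\Csd)'$ is trivial by Theorem~\ref{thm:main}, so $\C=\Csd=\mathcal A$. If $\C$ is simple and $s\geq2$, then again $\C=\Csd=\mathcal A$.
\end{proof}

\begin{corollary}\label{cor:rank}
Let $\C$ be an MTC of rank $r$ with $\dim(\C)$ not divisible by $4$ and no non-trivial odd-dimensional fusion subcategory. Then $\FPdim(\C)\leq r^{128r^7}$.
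\end{corollary}

\begin{proof}
As before, $\C=\Csd$, and we may assume that $\C$ is non-trivial. If the exponent is odd, use the bound $M^{2r}$ of Proposition~\ref{prop:bound} together with $s\leq r$. Otherwise, apply the odd case to the factor $\C_1$ of Theorem~\ref{thm:semion}, which has rank $r/2$.
\end{proof}

\begin{remark}
The group $G$ in Theorem~\ref{thm:main} can be non-trivial. Let $\C$ be obtained by gauging the cyclic permutation of three copies of the Fibonacci category, see \cite{GJ}. Its global dimension is prime to $2$. Its self-dual simple objects lie in the trivial component of the $\ZZ/3$-grading, so they centralize $\Rep(\ZZ/3)$. A free orbit of simple objects of the triple product gives a self-dual simple object $X$ such that $X\otimes X$ contains all the simple objects of $\Rep(\ZZ/3)$. Thus $\Rep(\ZZ/3)$ lies in the M\"uger center of $\Csd$.
\end{remark}

Theorem~\ref{thm:hodge} holds for all MTCs, but Lemma~\ref{lem:W} requires odd exponent, and we have not been able to remove the hypothesis on $\dim(\C)$. We expect that the finiteness statement holds without it.

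\begin{conjecture}
For each $s\geq2$, there are finitely many simple MTCs with exactly $s$ self-dual simple objects.
\end{conjecture}

\end{document}
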